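\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{listings}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{RestartFinder --- Quantum Model Search with an Optimal Number of Device Calls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Training a Quantum Machine Learning (QML) model consumes calls to a quantum device, and so does searching for the model. The AQMLator platform looks for the model that reaches a quality threshold with the fewest calls, but guarantees neither the result nor the cost of the search. We present RestartFinder, a search that guarantees both. Given $n$ candidates, it selects one together with a cutoff after which training is restarted. With probability $1-\zeta$, the expected training cost is within a factor $1+\eps$ of the optimum $\ell$, and the search makes $O(n\ell\log(2\ell)\,\eps^{-2}\log(1/\zeta))$ calls. The distributions of the training times are arbitrary and unknown. We prove a black-box lower bound that matches in every parameter. To compete only with the best mean training cost $\OPT$ without restarts, $O(n\,\OPT\,\eps^{-2}\log(1/\zeta))$ calls suffice. Earlier algorithm configuration methods disregard the slowest $\delta$-fraction of runs and pay a further factor $1/\delta$. We also close the logarithmic gap between the worst-case bounds for that earlier problem.
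\end{abstract}

\section{Introduction}

Building a machine learning (ML) system involves choosing a model class, an architecture and training hyperparameters. Automated ML hands these choices to a search procedure, which trains many candidates and compares them.

In quantum machine learning (QML), each training step runs circuits on a device whose time is scarce. Rybotycki and Gawron~\cite{aqmlator} therefore made their platform, AQMLator, quantum resource aware. Among the models that meet the user's quality threshold, it seeks the one whose training needs the fewest device calls.

That number of calls is random. It depends on the initial weights, the mini-batches and the measurement outcomes. It may even be infinite, since variational circuits can have many poor local minima~\cite{traps}. A few trial runs can thus misrepresent a candidate, and a few stalled runs can dominate the bill. We show that both difficulties disappear if the search also chooses when to abandon a run and start from a new seed. We determine the worst-case cost of such a search up to a constant factor.

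Section~\ref{sec:sota} reviews related work. Section~\ref{sec:main} presents the search, its guarantees and their proofs. We close with limitations and open questions. The results are theoretical, and no experiments are reported.

\section{State of the art}\label{sec:sota}

AQMLator~\cite{aqmlator} treats model selection, quantum architecture search and hyperparameter optimization as one sampling problem, with preset numbers of trials, seeds and epochs. Later systems search jointly over encodings and circuits~\cite{qkabrine}, rank circuits after a few epochs~\cite{qnas}, or predict good encodings by meta-learning~\cite{qmes}; see~\cite{survey} for a survey. We know of no guarantee, for any of these, that the returned model is nearly the cheapest to train. Rigorous counts of circuit evaluations, such as~\cite{qsvm}, concern the training of one given model.

The closest guarantees come from algorithm configuration. Let $\OPT$ be the smallest mean running time among $n$ candidates. Heavy tails make it impossible to certify a nearly optimal mean at bounded cost. Kleinberg, Leyton-Brown and Lucier~\cite{kll} therefore call a candidate \emph{$(\eps,\delta)$-optimal} if, for some cap, its capped mean is at most $(1+\eps)\OPT$ and it exceeds the cap with probability at most $\delta$. They prove that finding one takes time $\Omega(n\,\OPT/(\delta\eps^2))$ in the worst case. LeapsAndBounds~\cite{lab} attains this up to a factor $\log(n\log\OPT/\zeta)$, where $\zeta$ is the failure probability. Subsequent methods adapt to easy instances, compete with capped means or handle infinite pools~\cite{spc,car,icar}. Their worst-case costs retain the factor $1/\delta$.

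In that literature the randomness comes from problem instances, which cannot be exchanged for easier ones. In AQMLator the data set is fixed, so an unlucky run can be restarted. Luby, Sinclair and Zuckerman~\cite{lsz} showed that a fixed cutoff is the optimal restart strategy for a known distribution. If its expected cost is $\ell$, then obtaining one success without knowing the distribution costs $\Theta(\ell\log\ell)$ in the worst case. Their universal strategy does not identify a good cutoff. Learning cutoffs was studied in~\cite{gs} and, most closely to our setting, by Cayci, Eryilmaz and Srikant~\cite{ces}. They bound the regret of bandits with restarts, assuming finite moments and a success probability bounded below at the smallest cutoff. We know of no earlier tight, distribution-free bound for identifying a candidate and its cutoff.

We borrow several tools. Geometric ranges of cutoffs appear in~\cite{lsz} and in Hyperband~\cite{hyperband}. Doubling a guess of the optimum under a per-candidate budget follows~\cite{lab}. Estimating all cutoffs from one sample appears in~\cite{lgs}. We also use median elimination~\cite{emm} and the change-of-measure method of~\cite{mt,kcg}.

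\section{RestartFinder}\label{sec:main}

RestartFinder replaces the trial loop of a platform such as AQMLator and leaves the models and optimizers untouched. Table~\ref{tab} compares its guarantees with earlier ones. There, $\ell_0\le\OPT$ is the smallest expected training cost with restarts.

\begin{table}[htbp]
\centering\small
\caption{Guarantees and worst-case search costs, up to constant factors.}\label{tab}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Solution} & \textbf{Output} & \textbf{Device calls}\\\hline\hline
AQMLator~\cite{aqmlator} & no guarantee & no bound in terms of $\OPT$\\\hline
LeapsAndBounds~\cite{lab} & $(\eps,\delta)$-optimal & $\frac{n\,\OPT}{\delta\eps^2}\log\frac{n\log\OPT}{\zeta}$\\\hline
Theorem~\ref{thm:norestart} & $(\eps,\delta)$-optimal & $\frac{n\,\OPT}{\delta\eps^2}\log\frac1\zeta$\\\hline
Theorem~\ref{thm:upper}, $\pi=1/2$ & mean $\le(1+\eps)\OPT$ & $\frac{n\,\OPT}{\eps^2}\log\frac1\zeta$\\\hline
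Theorem~\ref{thm:upper}, $\pi=0$ & mean $\le(1+\eps)\ell_0$ & $\frac{n\ell_0\log(2\ell_0)}{\eps^2}\log\frac1\zeta$\\\hline
\end{tabular}
\end{table}

\subsection{Design principles}

A \emph{candidate} $i\in\{1,\dots,n\}$ specifies a model class, an embedding, the layers and all training hyperparameters. A \emph{run} trains it from a fresh seed and \emph{succeeds} when it first passes the user's quality test. Let $R_i\in\{1,2,\dots\}\cup\{\infty\}$ be the number of device calls until success, including calls used for scoring. We assume only that runs are independent and that all runs of candidate $i$ have the law of $R_i$.

In one step, a search spends one device call on a new or unfinished run and learns whether that run has just succeeded. It may pause runs, which in QML means storing the classical training state. Write
\[
p_i(t)=\Pr(R_i\le t),\qquad S_i(t)=1-p_i(t),\qquad
c_i(t)=\E\min(R_i,t)=\sum_{u=0}^{t-1}S_i(u).
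\]
We omit the index $i$ when it is fixed.

The search returns a \emph{plan} $(i,\tau)$, where $\tau$ is a positive integer. The plan trains candidate $i$ and restarts it whenever a run has used $\tau$ calls without success. By Wald's identity, the expected number of calls until it delivers a model that passes the test is
\[
\ell_i(\tau)=c_i(\tau)/p_i(\tau)\in[1,\infty].
\]
We call this the \emph{cost} of the plan. The user chooses $\pi\in[0,1/2]$, and the search competes with all plans whose individual runs succeed with probability at least $\pi$:
\[
\ell_\pi=\inf\{\ell_i(\tau):p_i(\tau)\ge\pi\},\qquad
J=1+\log_2\min\{\ell_\pi,1/\pi\}.
\]
Here $1/0=\infty$, so $\pi=0$ imposes no restriction. We assume $\ell_\pi<\infty$. The search knows neither $\ell_\pi$ nor $J$, and it may return any plan.

\begin{theorem}\label{thm:upper}
Let $\eps\in(0,1]$ and $\zeta\in(0,1/2]$. With probability at least $1-\zeta$, RestartFinder returns a plan of cost at most $(1+\eps)\ell_\pi$ after
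\[
O\!\left(\frac{nJ\ell_\pi}{\eps^2}\ln\frac1\zeta\right)
\]
device calls.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $n\ge2$, $\ell\ge4$, $\pi\in[0,1/2]$, $\eps\in(0,1/10]$ and $\zeta\in(0,1/8]$. Suppose a search returns a plan of cost at most $(1+\eps)\ell_\pi$ with probability at least $1-\zeta$ on every instance with $\ell_\pi\in[\ell/2,\ell]$. Then, on some instance with $\ell_\pi=\ell$, its expected number of calls is $\Omega(nJ\ell\,\eps^{-2}\ln(1/\zeta))$.
\end{theorem}

All implied constants in this paper are absolute. Theorem~\ref{thm:lower} also applies to budgets that hold with probability $1-\zeta$, as in Theorem~\ref{thm:upper}, because a search can be stopped at its budget. The two theorems therefore match.

Letting $\tau\to\infty$ shows that $\ell_{1/2}\le\OPT=\min_i\E R_i$. Since $J\le2$ for $\pi=1/2$, this gives the fourth row of Table~\ref{tab}. The returned plan has uncapped mean at most $(1+\eps)\OPT$, so as a training procedure it is $(\eps,\delta)$-optimal for all $\delta>0$ at once. This does not contradict~\cite{kll}, where the output cannot be restarted. Restarting an $(\eps,\delta)$-optimal candidate at its cap guarantees only the cost $(1+\eps)\OPT/(1-\delta)$. That route to our guarantee needs $\delta=O(\eps)$, and hence order $\eps^{-3}$ instead of $\eps^{-2}$.

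The gain can also be unbounded. Let $R_1$ equal $1$ or $4M$ with equal probability, and let $R_2=M$. Ranking by the mean number of calls selects candidate~2, at cost $M$. The plan $(1,1)$ costs $2$, and the bound of Theorem~\ref{thm:upper} does not grow with $M$.

Continuous search spaces are handled by sampling, as in~\cite{kll,lab}. A pool of $\lceil\gamma^{-1}\ln(1/\zeta)\rceil$ independent draws from a fixed sampler meets its best $\gamma$-fraction with probability at least $1-\zeta$.

\subsection{Quantum architecture search}

The search works at scales $L=1,2,4,\dots$, which are guesses of $\ell_\pi$. At scale $L$, the \emph{value} of a plan is
\[
v_i(\tau)=\min\{1,L/\ell_i(\tau)\}.
\]
For each power of two $b$ with $\max\{1,\pi L\}\le b\le L$, define a \emph{band} of integer cutoffs by
\[
I_b=(b/2,b]\quad\text{for }b<L,\qquad I_L=(L/2,\infty).
\]
An \emph{arm} is a pair $(i,b)$. Put $\alpha=2^{-10}$ and
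\[
V_{i,b}=\max\Big\{\alpha,\ \sup_{\tau\in I_b}v_i(\tau)\Big\},\qquad V^*=\max_{i,b}V_{i,b}.
\]
Suppose $L\le\ell_\pi$. Then there are at most $nJ$ arms. Every plan with $p_i(\tau)\ge\pi$ lies in a band, because $\tau\ge c_i(\tau)=p_i(\tau)\ell_i(\tau)\ge\pi L$. Hence
\begin{equation}\label{eq:star}
V^*\ge L/\ell_\pi\qquad\text{whenever }L\le\ell_\pi.
\end{equation}

The central fact is that a whole band, even the infinite one, can be evaluated at a price that does not depend on its size or on the tails of $R_i$. We prove this in Section~\ref{sec:cutoff}.

\begin{lemma}\label{lem:estimate}
For $x,\eta\in(0,1]$, there is a procedure \texttt{estimate} that, given an arm $(i,b)$, always makes $O(Lx^{-2}\ln(2/\eta))$ calls and returns a cutoff $\hat\tau$ and a number $\hat V$. With probability at least $1-\eta$, we have $|\hat V-V_{i,b}|\le x$, and also $v_i(\hat\tau)\ge\hat V-x$ if $\hat V>\alpha$.
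\end{lemma}

Arms are compared by median elimination~\cite{emm}. We include the proof because our estimates are not sample means.

\begin{lemma}\label{lem:median}
Suppose $K$ arms have fixed values. Suppose also that, for all $x,\eta\in(0,1]$, each value can be estimated within $x$ with probability at least $1-\eta$ from at most $Ax^{-2}\ln(2/\eta)$ calls on fresh runs. Then $O(KAx^{-2}\ln(2/\eta))$ calls find an arm within $x$ of the best with probability at least $1-\eta$.
\end{lemma}

\begin{proof}
In round $j\ge1$, estimate each surviving arm with $x_j=(x/8)(3/4)^{j-1}$ and $\eta_j=2^{-j}\eta/3$. Keep the better half, rounded up, until one arm remains. If the best surviving value drops by more than $2x_j$, then either the best arm was misestimated or all retained arms were. By Markov's inequality this has probability at most $\eta_j+2\eta_j$. Finally, $\sum_j2x_j=x$ and $\sum_j3\eta_j=\eta$. Round $j$ has at most $4K2^{-j}$ arms, so the number of calls is $O\big(KAx^{-2}\sum_j(8/9)^j(j+\ln(2/\eta))\big)$.
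\end{proof}

For the rest of this subsection, fix $x=\alpha\eps/4$ and $\eta=\zeta/14$. The procedure \texttt{select(L)} applies Lemma~\ref{lem:median} and then calls \texttt{estimate} on the winner, both with parameters $(x/2,\eta/2)$. It returns $(i,\tau,\hat V)$ such that, with probability at least $1-\eta$,
\begin{equation}\label{eq:select}
\hat V\ge V^*-x,\qquad\text{and}\qquad v_i(\tau)\ge V^*-2x\ \text{ if }\hat V>\alpha.
\end{equation}

It remains to recognize the right scale without a union bound over all scales. Let $g=\lceil4\ln(1/\eta)\rceil$. For $t\le8L$, the test \texttt{check(i,t,L)} performs $\lceil32gL/t\rceil$ fresh runs with cutoff $t$ and passes if at least $g$ succeed. It makes at most $40gL$ calls. The full search is the following pseudocode.

\begin{lstlisting}
L = 1
while True:
    i, tau, _ = select(L)
    t = min(tau, 8 * L)
    if check(i, t, L):
        j, sigma, V = select(L)   # Fresh runs.
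        return (j, sigma) if V > alpha else (i, t)
    L = 2 * L
\end{lstlisting}

\begin{lemma}\label{lem:check}
Let $t=\min\{\tau,8L\}$. If $\ell_i(\tau)\le4L$, the test passes with probability at least $1-\eta$. In every case it passes with probability at most $(2^7L/\ell_i(t))^g$.
\end{lemma}

\begin{proof}
Let $\mu$ be the expected number of successes, and suppose $\ell_i(\tau)\le4L$. If $p(t)\ge1/2$, then $p(t)\ge t/(16L)$. Otherwise $t/2<c(t)\le c(\tau)\le4L$. Then $t=\tau$ and $p(t)=c(t)/\ell_i(\tau)\ge t/(8L)$. In both cases $\mu\ge2g$, and the Chernoff bound gives failure probability at most $e^{-g/4}\le\eta$.

In general $p(t)\le t/\ell_i(t)$, so $\mu\le40gL/\ell_i(t)$. At least $g$ successes occur with probability at most $(e\mu/g)^g$, and $40e<2^7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $L^*$ be the largest power of two not exceeding $\ell_\pi$. We exclude three events.

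The first is that the search continues beyond $L^*$. At that scale $V^*>1/2$ by~\eqref{eq:star}. So~\eqref{eq:select} gives $\hat V>\alpha$ and $v_i(\tau)\ge1/4$, that is, $\ell_i(\tau)\le4L^*$. By Lemma~\ref{lem:check}, this event has probability at most $2\eta$.

The second is that, at some scale $L\le L^*$, the test passes although $\ell_i(t)>\max\{\ell_\pi,2^9L\}$. By Lemma~\ref{lem:check}, its probability is at most
\[
\sum_{L\le L^*}\min\{1/4,\ 2^7L/\ell_\pi\}^g\le(9+2)\,4^{-g}\le11\eta.
\]
Indeed, at most nine of these scales exceed $2^{-9}\ell_\pi$, and the other terms form a geometric series.

The third is that the final call of \texttt{select} violates~\eqref{eq:select}. It uses fresh runs, so this has probability at most $\eta$.

With probability at least $1-14\eta=1-\zeta$, none of these occurs, and the search stops at some $L\le\ell_\pi$. If the final $\hat V$ exceeds $\alpha$, then, since $V^*\ge\alpha$, the returned plan has value at least
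\[
V^*-2x\ge(1-\eps/2)V^*\ge(1-\eps/2)L/\ell_\pi.
\]
Its cost is at most $\ell_\pi/(1-\eps/2)\le(1+\eps)\ell_\pi$. Otherwise $L/\ell_\pi\le V^*\le\alpha+x\le2^{-9}$, and the returned plan $(i,t)$ costs at most $\max\{\ell_\pi,2^9L\}=\ell_\pi$.

Each scale $L\le L^*$ uses $O(nJL\eps^{-2}\ln(1/\zeta))$ calls. Summing over these scales completes the proof.
\end{proof}

\subsection{Cutoff optimization}\label{sec:cutoff}

We now prove Lemma~\ref{lem:estimate}. The difficulty is the infinite band, where rare long runs are expensive to observe but can determine the cost. However, a heavy tail is itself evidence that an earlier cutoff is better. The next lemma is a quantitative form of the familiar residual-time criterion for restarts (see~\cite{ces}). Put
\[
D=L/\alpha,\qquad q_s=e^{2-s}\quad(s=0,1,2,\dots).
\]

\begin{lemma}\label{lem:tail}
If $\tau\in I_L$ and $v(\tau)\ge\alpha$, there is $\sigma\in I_L$ with $v(\sigma)\ge v(\tau)$ such that $S(sD)\le q_s$ whenever $sD\le\sigma$.
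\end{lemma}

\begin{proof}
Let $\sigma$ minimize the cost over $I_L\cap[1,\tau]$, and let $\lambda\le D$ be its cost. Put $G(t)=c(\sigma)-c(t)$. For $D\le t\le\sigma$, minimality gives $c(t)\ge\lambda p(t)$, so
\[
G(t)\le\lambda\,(p(\sigma)-p(t))\le D\,S(t).
\]
For $D\le t<\sigma$ it follows that $G(t+1)=G(t)-S(t)\le(1-1/D)G(t)$. If $s\ge2$ and $sD\le\sigma$, then $G(D)\le D$ and
\[
D\,S(sD)\le\sum_{u=(s-1)D}^{sD-1}S(u)\le G((s-1)D)\le De^{-(s-2)}.
\]
For $s<2$ we have $q_s>1$.
\end{proof}

We also need a standard local bound for empirical distribution functions.

\begin{lemma}\label{lem:dkw}
Let $F_m$ be the empirical distribution function of $m$ independent uniform variables on $[0,1]$. For $q,z>0$,
\[
\Pr\Big(\sup_{0\le u\le\min\{q,1\}}|F_m(u)-u|>z\Big)\le4\exp\Big(-\frac{mz^2}{8(q+z)}\Big).
\]
\end{lemma}

\begin{proof}
We may assume $q\le1$. Let $Z=mF_m(q)$. By Bernstein's inequality, $|Z-mq|>mz/2$ has probability at most $2\exp(-mz^2/(8(q+z)))$. Condition on any other value of $Z$, so that $Z\le m(q+z)$. The $Z$ points in $[0,q]$ are independent and uniform there. By the Dvoretzky--Kiefer--Wolfowitz inequality~\cite{massart}, the event $\sup_{u\le q}|mF_m(u)-Zu/q|>mz/2$ has probability at most $2\exp(-mz^2/(2(q+z)))$. The triangle inequality finishes the proof.
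\end{proof}

The procedure \texttt{estimate} uses the parameters
\[
y=\alpha x/80,\qquad k=\lceil300y^{-2}\ln(11/\eta)\rceil,\qquad \bar s=2+\lceil\ln(1/y)\rceil,
\]
and starts $m=kL/b$ runs. Hats denote quantities computed from the empirical law of their $m$ success times. The runs are advanced until they succeed or reach a common limit $T$, defined as follows.
\begin{itemize}
\item If $b<L$, then $T=b$.
\item If $b=L$, all runs advance together in blocks of $D$ calls. Then $T=sD$, where $s\ge1$ is the first index with $\hat S(sD)>2q_s$ or $s=\bar s$.
\end{itemize}
This reveals $\hat v(\tau)$ for every $\tau\le T$. The procedure returns a maximizer $\hat\tau$ of $\hat v$ on $I_b\cap[1,T]$, together with $\hat V=\max\{\alpha,\hat v(\hat\tau)\}$.

\begin{proof}[Proof of Lemma~\ref{lem:estimate}]
The number of calls is at most $mb=kL$ if $b<L$, and at most $kD\sum_{s\ge0}2q_s=O(kL)$ if $b=L$.

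For $\tau\in I_b$, put $P=\min\{1,(L/b)p(\tau)\}$ and $Q=c(\tau)/b$. We claim that
\[
v(\tau)=P/\max\{P,Q\},\qquad\max\{P,Q\}\ge1/4.
\]
The identity holds because $(L/b)p(\tau)>1$ is possible only for $b<L$, and then $Q\le1$. For the inequality, either $p(\tau)\ge1/2$, or $c(\tau)\ge\tau/2>b/4$. Both facts also hold for the empirical law. Consequently,
\begin{equation}\label{eq:lip}
|\hat v(\tau)-v(\tau)|\le8\max\{|\hat P-P|,\ |\hat Q-Q|\}.
\end{equation}

\emph{Finite bands.} Represent the sample by uniform variables so that $\hat p(t)=F_m(p(t))$. Apply Lemma~\ref{lem:dkw} with $(q,z)=(b/L,\,yb/L)$ and with $(q,z)=(1,y)$. Both bounds hold except with probability $8e^{-ky^2/16}\le\eta$. The first gives $|\hat P-P|\le y$ when $p(\tau)\le b/L$. When $p(\tau)>b/L$, we have $P=1$, and $\hat P\ge1-y$ by monotonicity of $F_m$. The second gives $|\hat Q-Q|\le y$, since $\tau\le b$. By~\eqref{eq:lip}, $|\hat v-v|\le8y\le x$ on the whole band, which proves both assertions.

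\emph{The infinite band.} Now $m=k$. Represent the sample so that $\hat S(t)=F_k(S(t))$. Put $y_s=ye^{-s/4}$. For $s\le\bar s$ we have $y_s/q_s\le(ey)^{1/4}\le1$. Let $\mathcal E$ be the event that
\[
|F_k(u)-u|\le y_s\qquad\text{for all }0\le s\le\bar s\text{ and }0\le u\le\min\{4q_s,1\}.
\]
Put $\kappa=ky^2/(40e^2)\ge\ln(11/\eta)>1$. Lemma~\ref{lem:dkw} and $e^{s/2}\ge1+s/2$ give
\[
\Pr(\mathcal E^c)\le4\sum_{s\ge0}\exp(-\kappa e^{s/2})\le11e^{-\kappa}\le\eta.
\]
Assume $\mathcal E$. We show first that all observed cutoffs are estimated well. If $sD<T$, then $\hat S(sD)\le2q_s$. This forces $S(sD)\le4q_s$, since otherwise $\hat S(sD)\ge F_k(4q_s)\ge3q_s$. Hence $|\hat S(t)-S(t)|\le y_s$ for $sD\le t<(s+1)D$. For $\tau\in I_L\cap[1,T]$ we obtain
\[
|\hat Q-Q|\le\frac DL\sum_{s\ge0}y_s\le\frac{5y}{\alpha}.
\]
The case $s=0$ of $\mathcal E$ gives $|\hat P-P|\le y$. By~\eqref{eq:lip}, $|\hat v-v|\le40y/\alpha=x/2$ on $I_L\cap[1,T]$.

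Next we show that little is lost beyond $T$. Take $\tau\in I_L$ with $v(\tau)\ge\alpha$, and take $\sigma$ from Lemma~\ref{lem:tail}. If $\sigma\le T$, an observed cutoff is at least as good as $\tau$. Otherwise write $T=sD<\sigma$. Then $S(T)\le q_s$, so $\hat S(T)\le q_s+y_s\le2q_s$. The stopping rule therefore implies $s=\bar s$, and $S(T)\le q_{\bar s}\le y$. Thus $p(T)\ge(1-y)p(\sigma)$ and $c(T)\le c(\sigma)$, which give $v(T)\ge v(\tau)-y$.

Together these facts give $|\hat V-V_{i,L}|\le x/2+y\le x$. If $\hat V>\alpha$, then $\hat V=\hat v(\hat\tau)\le v(\hat\tau)+x/2$.
\end{proof}

\subsection{Optimality of the number of device calls}

The lower bound rests on one observation. Calls made at one age of a run reveal nothing about its chance of success at other ages. Each range of ages must therefore be examined separately, for each candidate.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
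In the base instance, every call of every run succeeds with probability $1/\ell$. All plans then cost $\ell$, so $\ell_\pi=\ell$. Put $\beta=10\eps\le1$. For a candidate $i$ and a set $W$ of ages, the alternative $(i,W)$ raises the success probability of the $t$-th call of a run of $i$ to $(1+\beta)/\ell$ for $t\in W$. In that alternative,
\[
\ell_i(\tau)=\frac{\ell}{1+\beta w(\tau)},\qquad
w(\tau)=\frac1{c_i(\tau)}\sum_{t\in W,\ t\le\tau}S_i(t-1)\in[0,1].
\]
In particular $\ell_\pi\in[\ell/2,\ell]$. Call a plan \emph{correct} if it costs at most $(1+\eps)\ell_\pi$. We construct $K\ge2$ alternatives, with $K=\Omega(nJ)$, whose sets $\{i\}\times W$ are pairwise disjoint and whose sets of correct plans are pairwise disjoint. Let $M=\min\{\ell,1/\pi\}$, so that $J=1+\log_2M$ in the base instance.

If $M<2^{10}$, take one alternative per candidate, with $W$ containing all ages. As $\beta>\eps$, only plans of the modified candidate are correct. Here $K=n$ and $J<11$.

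If $M\ge2^{10}$, take every candidate with every $W=(a,2a]$, where $a$ is a power of $16$ in $[\max\{1,\pi\ell\},\ell/64]$. There are at least $\lfloor\log_{16}(M/64)\rfloor=\Omega(J)$ such $a$. For $t\le16a$ we have $S_i(t)\ge1-2t/\ell\ge1/2$. Hence $p_i(2a)\ge a/\ell\ge\pi$ and $w(2a)\ge1/4$, so $\ell_\pi\le\ell/(1+\beta/4)$. On the other hand, $w(\tau)=0$ for $\tau\le a$, and $w(\tau)\le a/(8a)$ for $\tau\ge16a$. Every plan outside $\{i\}\times(a,16a)$ thus costs at least $\ell/(1+\beta/8)$. It is incorrect, because
\[
\frac{1+\beta/4}{1+\beta/8}\ge1+\frac\beta9>1+\eps.
\]
This gives the required disjointness.

We may assume that the expected number of calls in the base instance is finite. For alternative $j$, let $N_j$ count the calls made in its set $\{i\}\times W$, and let $A_j$ be the event that the search returns a plan correct for $j$. Index $0$ denotes the base instance, and $\mathrm{kl}$ the relative entropy of Bernoulli laws. Only the calls counted by $N_j$ have different laws in the two instances. The chain rule and data processing, in the form of~\cite[Lemma~1]{kcg}, give
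\[
\E_0[N_j]\;\mathrm{kl}\Big(\frac1\ell,\frac{1+\beta}\ell\Big)\ge\mathrm{kl}\big(\Pr\nolimits_0(A_j),\Pr\nolimits_j(A_j)\big).
\]
Since $\mathrm{kl}(u,u')\le(u-u')^2/(u'(1-u'))$, the relative entropy on the left is at most $2\beta^2/\ell$. The events $A_j$ are disjoint, so $\Pr_0(A_j)\le1/2$ for at least $K-1$ indices. For these, $\Pr_j(A_j)\ge1-\zeta$ makes the right side at least $\frac12\ln(1/\zeta)-\ln2$. No call is counted twice, so the expected number of calls is at least
\[
\frac{(K-1)\ell}{4\beta^2}\ln\frac1{4\zeta}=\Omega\Big(\frac{nJ\ell}{\eps^2}\ln\frac1\zeta\Big).\qedhere
\]
\end{proof}

\subsection{Model search without restarts}

A user may want a candidate that is trained once, with no restart rule. This is the problem of~\cite{kll,lab}, and the same outer loop improves its worst-case bound.

\begin{theorem}\label{thm:norestart}
Let $\OPT<\infty$, $\eps\in(0,1]$, $\delta\in(0,1)$ and $\zeta\in(0,1/2]$. There is a search that, without knowing $\OPT$, with probability at least $1-\zeta$ returns an $(\eps,\delta)$-optimal candidate after $O(n\,\OPT\,\delta^{-1}\eps^{-2}\ln(1/\zeta))$ calls.
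\end{theorem}

For constant $\zeta$, this matches the lower bound of~\cite{kll} up to a constant factor.

\begin{proof}
At scale $L$, put $\tau_L=\lceil20L/\delta\rceil$ and $U_i=\min\{20,c_i(\tau_L)/L\}$. From $m$ fresh runs we can compute $\min\{20,\hat c_i(\tau_L)/L\}$ within $20mL$ calls, by stopping at that budget. The variable $\min(R_i,\tau_L)/L$ lies in $[0,21/\delta]$. If its mean is at most $20$, its variance is $O(1/\delta)$. Bernstein's inequality then gives error at most $x$ with probability $1-\eta$ for $m=O(\delta^{-1}x^{-2}\ln(2/\eta))$. If the mean exceeds $20$, apply the same bound to the variable scaled down to mean $20$.

Apply Lemma~\ref{lem:median} to the values $-U_i$, and estimate the winner once more. This selection makes $O(nL\delta^{-1}\eps^{-2}\ln(1/\zeta))$ calls. With probability at least $1-\zeta/4$, it returns $(j,\hat U)$ with
\begin{equation}\label{eq:U}
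U_j\le\min_iU_i+\eps/2,\qquad|\hat U-U_j|\le\eps/2.
\end{equation}

Reserve for each candidate one batch of $k=\lceil C\delta^{-1}\ln(2n/\zeta)\rceil$ runs, shared by all scales, where $C$ is a large constant. Below, $\hat c_i$ and $\hat S_i$ refer to this batch. A candidate \emph{passes} at scale $L$ if $\hat c_i(\tau_L)\le8L$, which can be decided with $O(kL)$ calls. For $L=1,2,4,\dots$, select a candidate $i$ and test it. At the first pass, repeat the selection with fresh runs to get $(j,\hat U)$. Return $j$ if $\hat U\le18$, and $i$ otherwise.

Let $t_i=\inf\{t:S_i(t)\le\delta\}$, possibly infinite. Then $\Pr(R_i\ge t_i)\ge\delta$, and $c_i(t_i)\ge\delta t_i$ if $t_i$ is finite. By Chernoff bounds, with probability at least $1-2ne^{-k\delta/8}\ge1-\zeta/4$, every batch has two properties. More than $k\delta/2$ of its runs have $R_i\ge t_i$, and $\hat c_i(t_i)\ge c_i(t_i)/2$ if $t_i$ is finite. A pass implies $\hat S_i(\tau_L)\le8L/\tau_L<\delta/2$. On this event, a pass at any scale therefore gives $t_i\le\tau_L$ and $c_i(t_i)\le16L$.

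At the largest scale $L\le\OPT$ we have $\min_iU_i<2$. Under~\eqref{eq:U}, the selected candidate has $c_i(\tau_L)\le3L$. The selections can be drawn in advance, independently of the batches, so by Bernstein's inequality it fails the test with probability at most $\zeta/4$.

Hence, with probability at least $1-\zeta$, the batches have both properties, the search stops at some $L\le\OPT$, and the last selection satisfies~\eqref{eq:U}. If $\hat U\le18$, then $U_j<20$. So $c_j(\tau_L)=LU_j\le\OPT+\eps L\le(1+\eps)\OPT$, and $S_j(\tau_L)\le20L/\tau_L\le\delta$. If $\hat U>18$, then $\OPT\ge L\min_{i'}U_{i'}>17L>c_i(t_i)$, so $i$ is $(\eps,\delta)$-optimal with cap $t_i$. Since $k=O(n\delta^{-1}\ln(1/\zeta))$, summing the calls over $L\le\OPT$ gives the stated bound.
\end{proof}

\section{Conclusions and future work}

We have determined, up to a constant factor, how many device calls a black-box search needs to find a nearly cheapest way of training a QML model to a given quality. Choosing the restart cutoff together with the model removes the need for tail assumptions and for the parameter $\delta$. The method needs no quantum capability beyond ordinary training, and it applies equally to other randomized procedures that can be restarted.

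The results have limits. The constants are large and were not optimized, so a practical implementation would need sharper confidence bounds. The bounds are worst-case, and methods that exploit large gaps or small variances~\cite{spc,car} can be cheaper on easy instances. The independence and fixed-law assumptions exclude device drift. Success means passing the user's test, whose reliability is a separate matter. Finally, Theorem~\ref{thm:lower} concerns searches that observe only whether runs succeed. It does not cover methods that inspect circuits, share weights or read informative learning curves. Finding the optimal cost with such information, and an instance-optimal version of Theorem~\ref{thm:upper}, are natural next steps.

\end{document}
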